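\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\X{\mathbf X}
\newcommand\Y{\mathbf Y}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\vrho{\varrho}
\newcommand\vphi{\varphi}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of localization for Poisson Hamiltonians]
{A short proof of localization for Poisson random Schr\"odinger operators}
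\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorems of Germinet, Hislop and Klein on nonnegative Poisson random potentials in any dimension: exponential localization, decay of eigenfunction correlations, finite multiplicity and dynamical localization, both near the bottom of the spectrum and at high density. The proof counts the solutions that decay away from a resonant region and shows that fresh randomness removes them one by one. It uses neither Sperner's lemma nor the unique continuation theorem of Bourgain and Kenig, and it gives stretched exponential probability bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

A basic model of an amorphous solid is obtained by scattering identical obstacles through space. If $u$ is the potential of one obstacle and $X\subset\R^d$ is the set of their positions, a quantum particle has the Hamiltonian
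\begin{equation}\label{H}
H_X=-\Delta+V_X\quad\text{on }L^2(\R^d),\qquad V_X=\sum_{\zeta\in X}u(\cdot-\zeta).
\end{equation}
Taking for $X$ a homogeneous Poisson process $\X$ of density $\vrho>0$ gives the \emph{Poisson Hamiltonian}. For $u\ge0$, a state of low energy needs a large region with few obstacles. Such regions are rare \cite{DV}, so these states are expected to be localized. Stolz \cite{St} proved localization for $d=1$. For $d\ge2$ the classical multiscale analysis \cite{FS,FMSS,DK,CH} cannot be applied as it stands. It requires a Wegner estimate, which is normally obtained by averaging over coupling constants, and \eqref{H} has none.

The problem was solved by Germinet, Hislop and Klein \cite{GHK}, who built on the work of Bourgain \cite{B} and Bourgain and Kenig \cite{BK} on Bernoulli potentials. In that approach a Wegner estimate is proved at each scale from a quantitative unique continuation theorem and Sperner's lemma. A dense set of ``free sites'' must be carried through the induction, and in the Poisson case the configurations must be discretized anew at each scale. The resulting probability that a box of side $L$ is bad is only about $L^{-3d/8}$. A further delicate argument is therefore needed to pass to localization \cite[Section~7]{BK}, \cite{GK2}. The proofs for Bernoulli potentials on the lattice \cite{DS,LZ}, recently extended to all dimensions by Li, Liu and Zhang \cite{LLZ}, follow the same scheme with discrete versions of unique continuation.

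Another mechanism was found by Imbrie \cite{I}, for lattice potentials that take sufficiently many values. He picks one influential site in each annulus around a resonant block, and uses its randomness to move eigenvalues gradually out of a small window. Liu, Shi and Zhang \cite{LSZ} developed this into a martingale argument for a hierarchical Bernoulli model, in which the barriers separating the wells are prescribed. These two papers are the closest in method to the present one. We give a version of their mechanism that needs neither many values nor prescribed barriers, and use it to reprove the results of \cite{GHK}.

\subsection{Main results}

Let $\Lambda_L(x)$ be the open cube with center $x$ and side $L$, and let $\chi_x$ be the indicator function of $\Lambda_1(x)$. As in \cite{GHK}, we assume only that $u$ is measurable and
\begin{equation}\label{u}
u_-\chi_{\Lambda_{\delta_-}(0)}\le u\le u_+\chi_{\Lambda_{\delta_+}(0)}\qquad\text{with }0<u_\pm,\delta_\pm<\infty.
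\end{equation}
Put $\scal x=(1+\abs x^2)^{1/2}$, fix $\nu>d/2$, and let $T$ be multiplication by $\scal x^\nu$. The Hilbert--Schmidt norm is written $\norm\cdot_2$. The following two theorems are due to Germinet, Hislop and Klein.

\begin{theorem}\label{thm1}
For every $\vrho>0$ there are $E_0>0$, $m>0$, $\tau>1$ and $s\in(0,1)$ such that the following statements hold almost surely.
\begin{enumerate}
\item[(i)] The spectrum of $H_\X$ in $[0,E_0]$ is pure point. Each eigenfunction $\phi$ with eigenvalue in $[0,E_0]$ satisfies
\begin{equation}\label{exp}
\norm{\chi_x\phi}\le C_{\X,\phi}\,\e^{-m\abs x},\qquad x\in\R^d.
\end{equation}
\item[(ii)] Any two eigenfunctions $\psi,\phi$ with a common eigenvalue in $[0,E_0]$ satisfy
\begin{equation}\label{sudec}
\norm{\chi_x\psi}\norm{\chi_y\phi}\le C_\X\norm{T^{-1}\psi}\norm{T^{-1}\phi}\,\e^{\scal y^\tau}\e^{-\abs{x-y}^s},\qquad x,y\in\Z^d.
\end{equation}
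\item[(iii)] Every eigenvalue in $[0,E_0]$ has finite multiplicity, and for all $p>0$
\begin{equation}\label{dyn}
\sup_{t\in\R}\norm{\scal x^p\e^{-itH_\X}\chi_{[0,E_0]}(H_\X)\chi_0}_2<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
For every $E_0>0$ there are $\vrho_0>0$ and $m>0$ such that \emph{(i)--(iii)} hold almost surely on $[0,E_0]$ whenever $\vrho>\vrho_0$.
\end{theorem}

Here is the idea of the proof. Fix an energy $E$, and suppose that the sites which are bad at scale $\ell$ all lie near a small set $B$. Cut space into layers according to the distance from $B$. A resonance appears as a solution of $H_\X\psi=E\psi$ that keeps decreasing from one layer to the next. Let $n_j$ be the largest dimension of a space of solutions that are still decreasing at the $j$th layer. It is easy to see that $n_1$ is at most a power of $\ell$ and that $n_j$ cannot increase. The main step, Lemma~\ref{lemdrop}, shows that every seven new layers lower $n_j$ with probability at least $\ell^{-2d-2}$. Indeed, by Green's identity, a solution cannot go on decaying both with and without extra obstacles at a site where it is not negligible. After polynomially many layers $n_j$ has reached zero, and this takes the place of the Wegner estimate.

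Two points need care. First, extra obstacles have an effect of definite sign only at certain \emph{free} sites, and we need one at which the solution is not negligible. We find it by descending through closed shells of good sites. This only requires continuing a solution inward from a closed shell, which an elementary inequality of Tr\`eves \cite{T} does. Second, the site found depends on the configuration. We therefore resample only a sparse lattice of free sites, and show that one site then works for all outcomes.

Lowering a count with one adaptively chosen site per layer is the idea of \cite{I,LSZ}. The count $n_j$ and the treatment of the two points above are, to our knowledge, new. The use of free sites goes back to \cite{B}, although our notion is different. Extracting Bernoulli variables from the Poisson process is taken from \cite{GHK}, in a modified form. In the last section, the grid of energies is borrowed from \cite{BK,GK2}, the use of the eigenvalues of an independent box from \cite{FMSS,DK}, and the derivation of (iii) from (ii) from \cite{GK1}. No result of these papers is assumed. Apart from textbook facts, we quote only the generalized eigenfunction expansion, which is stated in Section~\ref{secend}.

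Section~\ref{secpre} contains the Bernoulli representation and the inequality of Tr\`eves. Good and free sites are introduced in Section~\ref{secgood}. The initial estimates are in Section~\ref{secinit} and the multiscale analysis is in Section~\ref{secmsa}. Section~\ref{secend} derives the theorems.

\section{Preliminaries}\label{secpre}

\subsection{Conventions}

After a dilation depending only on $u$, we may assume that $\delta_-=2$ and $\delta_+=2\delta$ with $\delta\in\N$. From now on $\abs\cdot$ and $\dist$ refer to the maximum norm. We will prove \eqref{sudec} with $\tau=1$. Undoing these normalizations changes distances by bounded factors, which is absorbed by adjusting $m$, halving $s$, and taking any $\tau>1$.

A \emph{site} is a point $x\in\Z^d$, and its \emph{cell} is $\Lambda_1(x)$. For $R\in\N$ we put
\[
Q_R(x)=\Lambda_{2R+1}(x),\qquad \norm\psi_x=\norm{\chi_x\psi},\qquad
\norm\psi_{x,R}=\max_{y\in\Z^d,\ \abs{y-x}\le R}\norm\psi_y .
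\]
Energies $E$ lie in $[0,E_0]$. Constants $C$ depend only on $d$, $u$ and $\max\{E_0,1\}$. The initial scale $L_0$ is an integer that is large in terms of these three quantities alone, and this is used without further mention. There is also a parameter $\gamma$, and we always assume
\begin{equation}\label{stand}
L_0^{-1/2}\le\vrho\le L_0^{1/2},\qquad L_0^{-1/2}\le\gamma\le1 .
\end{equation}

\subsection{Bernoulli variables in the Poisson potential}

Let $\vrho''=\min\{\vrho/2,1\}$, and take the following independent random objects:
\begin{itemize}
\item a Poisson process $\X'$ on $\R^d$ of density $\vrho-\vrho''$;
\item for each site $x$, a Poisson process $\Y_x$ of density $\vrho''$ on $\Lambda_1(x)$, conditioned to be nonempty;
\item for each site $x$, a \emph{bit} $\eps_x\in\{0,1\}$ with $\P\{\eps_x=0\}=\e^{-\vrho''}$.
\end{itemize}
Then $\X=\X'\cup\bigcup_{x:\,\eps_x=1}\Y_x$ is a Poisson process of density $\vrho$. We write $H=H_\X$, $U_x=V_{\Y_x}$, and
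\[
V=V_\X=V_{\X'}+\sum_x\eps_xU_x,\qquad \overline V=V_{\X'}+\sum_xU_x\ge V .
\]
Note that $U_x\ge u_-\chi_x$ and that $U_x$ vanishes outside $Q_\delta(x)$. By \eqref{stand}, each value of a bit has probability at least $1/L_0$. The triples $(\X'\cap\Lambda_1(x),\Y_x,\eps_x)$ are independent and identically distributed; we call them the \emph{variables at $x$}.

On $\Lambda_1(x)$ we have $\overline V\le u_+N$, where $N$ is the number of points of $\X'\cup\bigcup_y\Y_y$ in $Q_\delta(x)$. Since $\E\,\e^{2u_+N}\le\e^{C(1+\vrho)}$, Markov's inequality gives
\begin{equation}\label{tail}
\P\{\norm{\chi_x\overline V}_\infty>\ell\}\le\e^{-3\ell/2}\qquad\text{for }\ell\ge L_0 .
\end{equation}

\subsection{Local solutions}

Functions are real valued. For a bounded open set $D$, ``$(H-E)w=f$ on $D$'' means that $w,f\in L^2(D)$ and that the equation holds in the sense of distributions. No boundary condition is imposed, and $w\in H^2_{\mathrm{loc}}(D)$. If $f=0$ we call $w$ a \emph{solution} on $D$. For a solution $\psi$ and a Lipschitz function $\theta$ with compact support in $D$, integration by parts gives
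\begin{equation}\label{ims}
\norm{\nabla(\theta\psi)}^2+\scal{\theta\psi,(V-E)\theta\psi}=\norm{\psi\nabla\theta}^2 .
\end{equation}
As $V\ge0$, it follows that a solution on $Q_1(x)$ satisfies
\begin{equation}\label{cacc}
\norm{\nabla\psi}_x\le C\norm\psi_{L^2(Q_1(x))}.
\end{equation}

The solutions on $D$ form the orthogonal complement of $(H-E)C_c^\infty(D)$ in $L^2(D)$. By the Gram--Schmidt procedure, the projection onto them is a measurable function of $E$ and the random variables. All our conditions on solutions can be tested on the projections of a countable dense set, so they define events.

\begin{lemma}\label{lemtreves}
Let $R\ge2$ and $K\ge1$, and suppose $\abs{V-E}\le K$ on $Q_{R+1}(x)$.
\begin{enumerate}
\item[(i)] Every solution $\psi$ on $Q_{R+1}(x)$ satisfies
\[
\norm\psi_x\le\e^{CKR^2}\max\{\norm\psi_y;\ R-1\le\abs{y-x}\le R+1\}.
\]
\item[(ii)] For each $f\in L^2(Q_R(x))$ there is $v$ with $(H-E)v=f$ on $Q_R(x)$ and $\norm v\le\e^{CKR^2}\norm f$.
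\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=0$, $\vphi\in C_c^\infty(Q_R(0))$ and $\omega(y)=\e^{Ky_1^2/2}$. We have $\omega\Delta\omega^{-1}=P+P'$, where $P=\Delta+K^2y_1^2$ is symmetric and $P'=-K(2y_1\partial_1+1)$ is antisymmetric. Moreover
\[
[P,P']=4K(-\partial_1^2+K^2y_1^2)\ge4K^2 .
\]
Hence $\norm{\omega\Delta\vphi}^2\ge\scal{\omega\vphi,[P,P']\omega\vphi}\ge4K^2\norm{\omega\vphi}^2$, which is the inequality of Tr\`eves for the Laplacian. It gives $\norm{\omega(H-E)\vphi}\ge K\norm{\omega\vphi}$, and so
\begin{equation}\label{treves}
\norm\vphi\le\e^{KR^2}\,\e^{K}\norm{(H-E)\vphi}.
\end{equation}
This extends to $\vphi\in H^2$ with compact support in $Q_R(0)$.

Let $\theta\in C_c^\infty(Q_R(0))$ equal $1$ on $Q_{R-1}(0)$, with first and second derivatives bounded by $C$. Then $(H-E)\theta\psi=-2\nabla\theta\cdot\nabla\psi-\psi\Delta\theta$, and \eqref{cacc} gives
\begin{equation}\label{cut}
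\norm{(H-E)\theta\psi}\le CR^{d/2}\max\{\norm\psi_y;\ R-1\le\abs y\le R+1\}.
\end{equation}
Together with \eqref{treves} this proves (i). For (ii), note that by \eqref{treves} the functional $(H-E)\vphi\mapsto\scal{\vphi,f}$ is well defined and has norm at most $\e^{CKR^2}\norm f$. Represent it by a vector $v$.
\end{proof}

\section{Good sites and free sites}\label{secgood}

Fix $E\in[0,E_0]$. Let $\alpha=64d$, and define scales and rates of decay by
\[
L_{k+1}=L_k^\alpha,\qquad m_0=\tfrac14\sqrt\gamma,\qquad m_{k+1}=m_k-2/L_k .
\]
By \eqref{stand} we have $m_0/2\le m_k\le1/4$ and $\e^{-m_kL_k}\le1/2$ for all $k$.

\subsection{Good sites}

\begin{definition}
A site $x$ is \emph{$k$-damped} if every solution $\psi$ on $Q_{L_k}(x)$ satisfies
\[
\norm\psi_x\le\e^{-m_kL_k}\norm\psi_{x,L_k}.
\]
It is \emph{$0$-good} if $\overline V\le L_0$ on $Q_{3L_0}(x)$ and
\begin{equation}\label{pos}
\norm{\nabla\vphi}^2+\scal{\vphi,V_{\X'}\vphi}\ge(E_0+\gamma)\norm\vphi^2\quad\text{for all }\vphi\in H^1_0(Q_{3L_0}(x)).
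\end{equation}
For $k\ge1$, it is \emph{$k$-good} if
\begin{enumerate}
\item[(G1)] $\overline V\le L_k$ on $Q_{L_k^2}(x)$;
\item[(G2)] $x$ is $k$-damped;
\item[(G3)] for some integer $R\in[2,L_k^2/2]$, all sites $y$ with $\bigl\lvert\abs{y-x}-R\bigr\rvert\le4L_k$ are $(k-1)$-good.
\end{enumerate}
A site that is not $k$-good is \emph{$k$-bad}. We put $p_k=\P\{x\text{ is $k$-bad}\}$.
\end{definition}

By induction, whether $x$ is $k$-good depends only on the variables within distance $2L_k^2$ of $x$. Whether it is $0$-good depends neither on the bits nor on $E$. The next lemma, an Agmon estimate \cite{A}, shows that $k$-good sites are $k$-damped for $k=0$ as well.

\begin{lemma}\label{lemagmon}
If $x$ is $0$-good, then every site $y$ with $\abs{y-x}\le2L_0$ is $0$-damped.
\end{lemma}

\begin{proof}
Let $\psi$ be a solution on $Q=Q_{L_0}(y)$. Put $\beta=\sqrt\gamma/2$ and $\theta(z)=(\e^{\beta(L_0-\abs{z-y})}-1)_+$. The gradient of $\theta$ has length at most $\beta(\theta+1)$, so \eqref{ims} and \eqref{pos} give
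\[
\gamma\norm{\theta\psi}^2\le\tfrac\gamma2\bigl(\norm{\theta\psi}^2+\norm\psi_{L^2(Q)}^2\bigr).
\]
Thus $(\e^{\beta(L_0-1/2)}-1)\norm\psi_y\le\norm{\theta\psi}\le(2L_0+1)^{d/2}\norm\psi_{y,L_0}$. This suffices, since $\beta=2m_0$ and $m_0L_0\ge L_0^{3/4}/4$.
\end{proof}

\subsection{Free sites}

\begin{definition}
A site $x$ is \emph{$k$-free} if it is $0$-good and, for each $0\le i<k$, all sites $y$ with $2L_i<\abs{y-x}\le2L_{i+1}$ are $i$-damped.
\end{definition}

The cubes $Q_{L_i}(y)$ involved here do not meet $Q_\delta(x)$. Consequently,
\begin{equation}\label{freedep}
\text{whether $x$ is $k$-free does not depend on $\eps_x$, nor on $\eps_z$ for $\abs{z-x}>3L_k$.}
\end{equation}
We need two facts about free sites. The first is that a source placed at a free site produces a bounded and almost positive response.

\begin{lemma}\label{lemfree}
Let $x$ be $k$-free and $\ell=L_k$. Suppose $(H-E)w=f$ on $Q_{3\ell}(x)$, where $f$ vanishes outside $Q_\delta(x)$. Then
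\begin{align}
\norm w_y&\le\tfrac12\norm w_{y,\ell}+L_0\norm f\qquad\text{for }\abs{y-x}\le2\ell,\label{free1}\\
\scal{w,f}&\ge-L_0^{-5}\norm f\bigl(\norm f+\norm w_{x,2L_0}\bigr).\label{free2}
\end{align}
\end{lemma}

\begin{proof}
If $\abs{y-x}>2L_0$, then for some $i<k$ the site $y$ is $i$-damped and $f=0$ on $Q_{L_i}(y)$. This gives \eqref{free1} for such $y$.

Let $v\in H_0^1(Q_{3L_0}(x))$ solve $(H-E)v=f$. By \eqref{pos}, $v$ exists, $\norm v\le\gamma^{-1}\norm f$, and $\scal{v,f}\ge0$. Since $w-v$ is a solution on $Q_{3L_0}(x)$, Lemma~\ref{lemagmon} gives
\[
\norm{w-v}_y\le\e^{-m_0L_0}\bigl(\norm w_{y,L_0}+\gamma^{-1}\norm f\bigr)\qquad\text{for }\abs{y-x}\le2L_0 .
\]
As $\gamma^{-1}\le L_0^{1/2}$, this proves the remaining case of \eqref{free1}. It also proves \eqref{free2}, because $\scal{w,f}\ge-\norm f\,\norm{w-v}_{L^2(Q_\delta(x))}$.
\end{proof}

The second fact is that no solution can be negligible at all free sites.

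\begin{lemma}\label{lemdescent}
Let $y$ be $k$-good, $\ell=L_k$, and let $\psi$ be a solution on $Q_{\ell^2}(y)$. There is a $k$-free site $x$ with $\abs{x-y}\le\ell^2$ and $\norm\psi_x\ge\e^{-\ell^6}\norm\psi_y$.
\end{lemma}

\begin{proof}
Start with $x_k=y$. Given an $i$-good site $x_i$ with $i\ge1$, let $R_i$ be its radius from (G3). By (G1) and Lemma~\ref{lemtreves}(i) there is a site $x_{i-1}$ with
\[
\bigl\lvert\abs{x_{i-1}-x_i}-R_i\bigr\rvert\le1,\qquad\norm\psi_{x_{i-1}}\ge\e^{-CL_i^5}\norm\psi_{x_i},
\]
and it is $(i-1)$-good by (G3). Since $\sum_{h=1}^i(R_h+1)\le L_i^2$, all the cubes used lie in $Q_{\ell^2}(y)$. The last site $x=x_0$ is $0$-good and satisfies $\abs{x-x_i}\le L_i^2$ and $\norm\psi_x\ge\e^{-\ell^6}\norm\psi_y$.

Finally, let $i<k$ and $\abs{z-x}\le2L_{i+1}$. Then $\abs{z-x_i}\le3L_{i+1}$, so $z$ is $i$-good by (G3) for $x_{i+1}$. Hence $x$ is $k$-free.
\end{proof}

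\section{Estimates at the initial scale}\label{secinit}

The induction will start from the bound
\begin{equation}\label{init}
p_0\le L_0^{-3\alpha d}.
\end{equation}

\subsection{Fixed density}

\begin{proposition}\label{propinit1}
Let $\vrho>0$. For all large $L_0$, \eqref{stand} and \eqref{init} hold with $E_0=\gamma=L_0^{-1/2}$.
\end{proposition}

\begin{proof}
Let $h=\lfloor L_0^{1/(4d+8)}\rfloor$, and tile $\R^d$ by cubes made of $h^d$ cells. Suppose a tile $\Lambda$ contains a point of $\X'$, say in the cell of $y$. For $\vphi\in H^1(\Lambda)$ with mean $\bar\vphi$, the Poincar\'e inequality gives $\norm{\vphi-\bar\vphi}_{L^2(\Lambda)}\le h\norm{\nabla\vphi}_{L^2(\Lambda)}$. Therefore $\abs{\bar\vphi}\le\norm\vphi_y+h\norm{\nabla\vphi}_{L^2(\Lambda)}$. Since $V_{\X'}\ge u_-\chi_y$, we get
\[
\norm\vphi_{L^2(\Lambda)}^2\le Ch^{d+2}\bigl(\norm{\nabla\vphi}_{L^2(\Lambda)}^2+\scal{\vphi,V_{\X'}\vphi}_{L^2(\Lambda)}\bigr).
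\]
As $h^{d+2}\le L_0^{1/4}$, \eqref{pos} holds if every tile that meets $Q_{3L_0}(x)$ contains a point of $\X'$. With \eqref{tail}, this gives $p_0\le(7L_0)^d(\e^{-\vrho h^d/2}+\e^{-L_0})$.
\end{proof}

\subsection{Fixed energy interval and high density}

\begin{proposition}\label{propinit2}
Let $E_0>0$. For all large $\vrho$, \eqref{stand} and \eqref{init} hold with $L_0=\lceil\vrho^2\rceil$ and $\gamma=1$.
\end{proposition}

\begin{proof}
Let $K=(E_0+1)/u_-$. The number $N$ of points of $\X'$ in a cell satisfies $\P\{N<K\}\le\e^K\E\,\e^{-N}\le\e^{K-\vrho/4}$. If $N\ge K$, then $V_{\X'}\ge E_0+1$ on that cell. Hence $p_0\le(7L_0)^d(\e^{K-\vrho/4}+\e^{-L_0})$.
\end{proof}

\section{The multiscale analysis}\label{secmsa}

\begin{proposition}\label{propmsa}
Assume \eqref{stand} and \eqref{init}. Then $p_{k+1}\le\e^{-L_k}$ for all $k\ge0$ and all $E\in[0,E_0]$.
\end{proposition}

In this section $E$ and $k$ are fixed and $\ell=L_k$. The words good, bad and free refer to level $k$. We set
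\[
t=2\ell^9,\qquad \eta=\e^{-\ell^7},\qquad J=1+7\ell^{11d+7},\qquad r=(J+2)t\le\ell^{28d}.
\]

\subsection{Counting decaying solutions}

Let $B$ be a deterministic set of sites with $1\le\#B\le\ell$. For $0\le j\le J+1$ define the \emph{layers} $A_j$ and the domains $D_j$ by
\[
A_j=\{y\in\Z^d;\ jt\le\dist(y,B)<(j+1)t\},\qquad D_j=\bigcup_{y\in B}Q_{(j+1)t-1}(y).
\]
Up to a null set, $D_j$ is the union of the cells of $A_0\cup\dots\cup A_j$. We measure a function on a layer in two ways:
\[
a_j(\psi)=\Bigl(\sum_{y\in A_j}\norm\psi_y^2\Bigr)^{1/2},\qquad b_j(\psi)=\max_{y\in A_j}\norm\psi_y\le a_j(\psi).
\]

\begin{definition}
For $j\ge1$, let $n_j$ be the supremum of the dimensions of those spaces of solutions on $D_j$ on which the quadratic form $a_{j-1}^2-a_j^2$ is positive definite. Let $\cG_j$ be the event that all sites $y$ with $t/2\le\dist(y,B)<(j+1)t$ are good. Put $Z_j=n_j$ on $\cG_j$, and $Z_j=0$ otherwise.
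\end{definition}

Suppose that $j\ge1$, that $\cG_{j+1}$ holds, and that $\psi\in L^2(D_{j+1})$ is a solution on $Q_{t/2}(y)$ for every $y\in A_j$. Applying the damping inequality $\ell^8$ times gives $\norm\psi_y\le2^{-\ell^8}\norm\psi_{y,t/2}$ for $y\in A_j$. Since $\#A_j\le\ell(2r)^d$, we obtain $a_j\le\eta\max\{b_{j-1},b_j,b_{j+1}\}$. In particular, for such $\psi$,
\begin{align}
a_{j+1}\le a_j\quad&\Longrightarrow\quad a_j\le\eta\,b_{j-1},\label{back}\\
a_{j-1}\le a_j\quad&\Longrightarrow\quad a_j\le\eta\,b_{j+1}.\label{forward}
\end{align}

\begin{lemma}\label{lemmono}
We have $\ell^{9d+2}\ge Z_1\ge Z_2\ge\dots\ge Z_J$.
\end{lemma}

\begin{proof}
Let $W$ be a space of solutions on $D_1$ on which $a_0^2-a_1^2$ is positive definite. By \eqref{cacc}, $a_0(\nabla\psi)\le Ca_0(\psi)$ for $\psi\in W$. Divide each cell of $A_0$ into $h^d$ equal cubes, where $h$ is a large constant. If $\psi\in W$ has mean zero on all these cubes, the Poincar\'e inequality gives $a_0(\psi)\le h^{-1}a_0(\nabla\psi)\le\frac12a_0(\psi)$. Then $a_0(\psi)=0$, so $\psi=0$. Hence $\dim W\le h^d\#A_0\le\ell^{9d+2}$.

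Now assume $\cG_{j+1}$, which implies $\cG_j$. By \eqref{back}, a solution on $D_{j+1}$ with $a_{j+1}<a_j$ satisfies $0<a_j<a_{j-1}$. Restricting to $D_j$ therefore gives $n_{j+1}\le n_j$.
\end{proof}

\subsection{A Wegner-type estimate}

Let $\cF_j$ be the $\sigma$-algebra generated by $\X'$, all the $\Y_x$, and the bits in $A_0\cup\dots\cup A_{j+1}$. Since $2\ell^2<t$, the variable $Z_j$ is $\cF_j$-measurable.

\begin{lemma}\label{lemdrop}
Let $1\le j\le J-7$. On the event $\{Z_j>0\}$ we have
\[
\P\{Z_{j+7}<Z_j\mid\cF_j\}\ge\ell^{-2d-2}.
\]
\end{lemma}

\begin{proof}
Fix the variables generating $\cF_j$, with $Z_j=n\ge1$. Then $Z_{j+7}$ is a function of finitely many further bits. We denote their configuration by $\eps$, and the corresponding operator by $H^\eps$. The potential on $D_j$ does not depend on $\eps$. Let $\cE=\{\eps;\ Z_{j+7}=n\}$. We must bound $\P(\cE^c)$ from below.

For each $\eps\in\cE$ choose an $n$-dimensional space $W^\eps$ of solutions for $H^\eps$ on $D_{j+7}$ on which $a_{j+6}^2-a_{j+7}^2$ is positive definite. By repeated use of \eqref{back},
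\begin{equation}\label{decay}
0<a_i(\psi)\le\eta\,b_{i-1}(\psi)\qquad\text{for }0\ne\psi\in W^\eps\text{ and }j\le i\le j+6 .
\end{equation}

\smallskip
\emph{Step 1: reduction to a sparse set of free sites.}
Let $M=2\ell^2$. For each of the $M^d$ cosets $\Gamma$ of $M\Z^d$ in $\Z^d$, let $S$ be the set of free sites in $\Gamma\cap(A_{j+2}\cup A_{j+3}\cup A_{j+4})$. By \eqref{freedep}, $S$ does not depend on the bits in $\Gamma$. So the configurations are partitioned into \emph{$\Gamma$-classes}, each obtained by fixing the bits outside $S$ and letting those in $S$ vary.

We claim that every $\eps^0\in\cE$ lies, for some $\Gamma$, in a $\Gamma$-class $F$ with the following property:
\begin{equation}\label{claim}
\text{for some $x_*\in S$, no two elements of $\cE\cap F$ differ exactly at $x_*$.}
\end{equation}
The claim implies the lemma. Indeed, \eqref{claim} gives $\P(\cE^c\mid F)\ge1/L_0\ge1/\ell$. For each $\Gamma$, the classes satisfying \eqref{claim} thus have total probability at most $\ell\,\P(\cE^c)$. Hence $\P(\cE)\le M^d\ell\,\P(\cE^c)$, and so $\P(\cE^c)\ge\ell^{-2d-2}$.

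To prove the claim, take $0\ne\psi^0\in W^{\eps^0}$. Apply Lemma~\ref{lemdescent} at a site where $b_{j+3}(\psi^0)$ is attained. This gives a free site $x_1\in A_{j+2}\cup A_{j+3}\cup A_{j+4}$ with $\norm{\psi^0}_{x_1}\ge\e^{-\ell^6}b_{j+3}(\psi^0)>0$. Let $\Gamma$ be the coset of $x_1$, and let $F$ be the $\Gamma$-class of $\eps^0$.

For $x\in S$ put $\sigma_x(\psi)=\norm{U_x^{1/2}\psi}$. Free sites are $0$-good, so $U_x\le L_0$, and
\begin{equation}\label{sigma}
u_-^{1/2}\norm\psi_x\le\sigma_x(\psi)\le L_0\norm\psi_{x,\delta},\qquad\norm{U_x\psi}\le L_0\,\sigma_x(\psi).
\end{equation}
Let $x_*\in S$ maximize $\sigma_x(\psi^0)$, and normalize $\psi^0$ so that $\sigma_{x_*}(\psi^0)=1$. Then \eqref{decay} gives
\begin{equation}\label{outer}
b_{j+5}(\psi^0)\le\eta\,b_{j+3}(\psi^0)\le\eta\,\e^{\ell^6}u_-^{-1/2}\le1 .
\end{equation}

\smallskip
\emph{Step 2: each $\eps\in\cE\cap F$ has a solution at bounded distance from $\psi^0$.}
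The form $\mathfrak q=a_{j-1}^2-a_j^2$ is positive definite on $W^\eps$ by \eqref{decay}. Let $\psi^\eps\in W^\eps$ be the $\mathfrak q$-orthogonal projection of $\psi^0$ onto $W^\eps$; note that $\psi^{\eps^0}=\psi^0$. Then
\begin{equation}\label{grow}
a_{j-1}(\psi^0-\psi^\eps)\le a_j(\psi^0-\psi^\eps).
\end{equation}
For otherwise $\mathfrak q$ would be positive definite on the $(n+1)$-dimensional space of solutions on $D_j$ spanned by $W^\eps$ and $\psi^0-\psi^\eps$, whereas $n_j=n$.

For $\eps,\eps'\in\cE\cap F$, the difference $w=\psi^{\eps'}-\psi^\eps$ satisfies
\[
(H^\eps-E)w=\sum_{x\in S}f_x\quad\text{on }D_{j+7},\qquad f_x=(\eps_x-\eps'_x)U_x\psi^{\eps'}.
\]
Let $\cR=A_{j+1}\cup\dots\cup A_{j+5}$. In the configuration $\eps$, the sites of $\cR$ are good, and the sites of $S$ are free and at least $M$ apart. We use Lemma~\ref{lemfree} near $S$ and damping elsewhere. For $y\in\cR$ this gives
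\begin{equation}\label{mp}
\norm w_y\le\tfrac12\norm w_{y,\ell}+
\begin{cases}
L_0\norm{f_x}&\text{if $\abs{y-x}\le2\ell$ for some $x\in S$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Take $\eps'=\eps^0$, so that $\norm{f_x}\le L_0$ for all $x\in S$, and let $\mu=\max_{y\in\cR}\norm w_y$. On the inner side of $\cR$, \eqref{grow} and \eqref{forward} give $a_j(w)\le\eta\mu$; here \eqref{forward} applies because all $f_x$ vanish within distance $t/2+1$ of $A_j$. On the outer side, \eqref{decay} and \eqref{outer} give
\[
a_{j+6}(w)\le\eta\,b_{j+5}(\psi^\eps)+\eta\,b_{j+5}(\psi^0)\le\eta(\mu+2).
\]
So \eqref{mp} yields $\mu\le\frac12(\mu+1)+L_0^2$. We conclude that for all $\eps\in\cE\cap F$,
\begin{equation}\label{global}
\max_{y\in\cR}\norm{\psi^\eps-\psi^0}_y\le3\ell^2,\qquad a_{j+6}(\psi^\eps)\le4\ell^2\eta .
\end{equation}

\smallskip
\emph{Step 3: none of these solutions is small at $x_*$.}
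Write $\sigma=\sigma_{x_*}$. Let $\eps,\eps'\in\cE\cap F$ be arbitrary again. By \eqref{global}, $\norm w_y\le6\ell^2$ on $\cR$. Iterate \eqref{mp} $\ell$ times, starting within distance $2L_0$ of $x_*$. We stay in $\cR$ and within distance $\ell^2+2L_0$ of $x_*$, so the only source that appears is $f_{x_*}$. Hence
\begin{equation}\label{local}
\norm w_{x_*,2L_0}\le2L_0\norm{f_{x_*}}+6\ell^22^{-\ell}\le2L_0^2\,\sigma(\psi^{\eps'})+L_0^{-5}.
\end{equation}
Taking $\eps=\eps^0$ and using \eqref{sigma}, we find
\[
1=\sigma(\psi^0)\le\sigma(\psi^{\eps'})+\sigma(w)\le(1+2L_0^3)\,\sigma(\psi^{\eps'})+L_0^{-4}.
\]
Therefore
\begin{equation}\label{lower}
\sigma(\psi^{\eps'})\ge\tfrac14L_0^{-3}\qquad\text{for all }\eps'\in\cE\cap F .
\end{equation}

\smallskip
\emph{Step 4: Green's identity.}
Suppose that \eqref{claim} fails for $x_*$. Then there are $\eps,\eps'\in\cE\cap F$ with $H^{\eps'}=H^\eps+U$, where $U=U_{x_*}$. Write $\psi=\psi^\eps$ and $\psi'=\psi^{\eps'}$. Now $w=\psi'-\psi$ has the single source $f=-U\psi'$. By \eqref{sigma}, \eqref{local} and \eqref{lower},
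\[
\norm f\le L_0\,\sigma(\psi'),\qquad\norm w_{x_*,2L_0}\le3L_0^2\,\sigma(\psi').
\]
So \eqref{free2} and \eqref{lower} give
\begin{equation}\label{big}
\scal{\psi,U\psi'}=\sigma(\psi')^2+\scal{w,f}\ge\tfrac12\sigma(\psi')^2\ge\tfrac1{32}\ell^{-6}.
\end{equation}

On the other hand, $U\psi\psi'=\psi\Delta\psi'-\psi'\Delta\psi$ on $D_{j+7}$. Let $\theta$ be the function of $\dist(\cdot,B)$ that equals $1$ up to $(j+6)t+2$, vanishes from $(j+6)t+3$ on, and is linear in between. Multiply by $\theta$ and integrate by parts. By \eqref{cacc} and \eqref{global},
\[
\scal{\psi,U\psi'}=\int\nabla\theta\cdot(\psi'\nabla\psi-\psi\nabla\psi')\le Ca_{j+6}(\psi)\,a_{j+6}(\psi')\le C\ell^4\eta^2 .
\]
This contradicts \eqref{big}, and the claim is proved.
\end{proof}

\begin{lemma}\label{lemwegner}
For every $B$ with $1\le\#B\le\ell$ we have $\P\{Z_J>0\}\le\e^{-\ell^2}$.
\end{lemma}

\begin{proof}
The $Z_j$ are integers, so Lemmas~\ref{lemmono} and~\ref{lemdrop} give
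\[
\E Z_{j+7}\le\E Z_j-\ell^{-2d-2}\,\P\{Z_j>0\}\le(1-\ell^{-11d-4})\,\E Z_j .
\]
After $\ell^{11d+7}$ such steps we get $\E Z_J\le\ell^{9d+2}\e^{-\ell^3}\le\e^{-\ell^2}$.
\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Proposition~\ref{propmsa}]
Let $L=L_{k+1}=\ell^\alpha$. We assume $p_k\le\ell^{-3\alpha d}=L^{-3d}$ and prove $p_{k+1}\le\e^{-\ell}$. Since $\e^{-\ell}\le L^{-3\alpha d}$, the induction can then continue. Consider three events:
\begin{enumerate}
\item[(a)] $\overline V\le\ell$ on $Q_{L^2}(0)$;
\item[(b)] there is a set $B^*$ of at most $\ell$ sites such that every bad site in $Q_{L^2}(0)$ is within distance $4\ell^2$ of $B^*$;
\item[(c)] $Z_J=0$ for every set of sites $B\subset Q_L(0)$ with $1\le\#B\le\ell$.
\end{enumerate}
If (b) fails, then $Q_{L^2}(0)$ contains $\ell$ bad sites at mutual distances greater than $4\ell^2$. Such sites are bad independently. By \eqref{tail} and Lemma~\ref{lemwegner}, the probability that one of (a)--(c) fails is therefore at most
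\[
(3L^2)^d\e^{-3\ell/2}+\bigl((3L^2)^dL^{-3d}\bigr)^\ell+\ell(3L)^{d\ell}\e^{-\ell^2}\le\e^{-\ell}.
\]

It remains to show that (a)--(c) make the origin $(k+1)$-good. Condition (G1) follows from (a). Condition (G3) follows from (b), because each point of $B^*$ rules out at most $9L$ of the radii in $[2,L^2/2]$. We turn to (G2).

Call an integer $R\ge1$ \emph{clear} if $\bigl\lvert\abs y-R\bigr\rvert>2r$ for all $y\in B^*$. At most $5r\ell$ integers are not clear. Choose clear integers $R'\in[2,6r\ell]$ and $R''\in[L-6r\ell,L]$, and let $B=\{y\in B^*;\ \abs y<R''\}$. The layers $A_0,\dots,A_{J+1}$ of $B$ lie in $Q_{R''}(0)$, and every site of $Q_{R''}(0)$ at distance at least $t/2$ from $B$ is good. Thus $\cG_{J+1}$ holds, and (c) gives $n_J=0$. (If $B$ is empty, there are no layers and $\dist(\cdot,B)=\infty$.)

Let $\psi$ be a solution on $Q_L(0)$. Define $\tilde\psi=\e^{-g(y)}\psi$ on the cell of $y$, where
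\[
g(y)=(m_k-1/\ell)\,\#\{R\le\abs y;\ R\text{ is clear}\}.
\]
Since $g$ has Lipschitz constant $m_k-1/\ell$, damping gives
\begin{equation}\label{tilde}
\norm{\tilde\psi}_y\le\e^{-1}\norm{\tilde\psi}_{y,\ell}\qquad\text{for good $y$ with }\abs y\le L-\ell .
\end{equation}
The weight $g$ is constant within distance $r$ of each point of $B$, so $\tilde\psi$ is a solution on $D_{J+1}$. As $n_J=0$, we have $a_{J-1}(\tilde\psi)\le a_J(\tilde\psi)$. Then \eqref{forward} gives
\begin{equation}\label{up}
b_J(\tilde\psi)\le\eta\,b_{J+1}(\tilde\psi).
\end{equation}

Let $\mu$ be the maximum of $\norm{\tilde\psi}_y$ over the sites with $\abs y\le R''$ and $\dist(y,B)\ge Jt$. Suppose that $\mu>0$ and that it is attained at $y$. By \eqref{up} we have $\dist(y,B)\ge(J+1)t$, and then \eqref{tilde} forces $\abs y>R''-\ell$. It follows that
\[
\mu\le\e^{-(m_k-1/\ell)(L-12r\ell)}\norm\psi_{0,L}.
\]
Because $R'$ is clear, the sites with $R'-1\le\abs y\le R'+1$ are among those defining $\mu$. By (a) and Lemma~\ref{lemtreves}(i),
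\[
\norm\psi_0\le\e^{C\ell R'^2+R'+1}\mu\le\e^{C\ell^3r^2-(m_k-1/\ell)L}\norm\psi_{0,L}\le\e^{-m_{k+1}L}\norm\psi_{0,L}.
\]
In the last step we used $C\ell^3r^2\le\ell^{56d+4}\le L/\ell$. This is (G2).
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{secend}

By Propositions~\ref{propinit1} and~\ref{propinit2}, both theorems follow from the next statement. In the situation of Theorem~\ref{thm2} we have $\gamma=1$, so the rate of decay does not depend on $\vrho$.

\begin{proposition}\label{proploc}
Assume \eqref{stand} and \eqref{init}. Then, almost surely, statements \emph{(i)--(iii)} of Theorem~\ref{thm1} hold with $m=m_0/16$, $\tau=1$ and $s=1/(12\alpha)$.
\end{proposition}

We use the following standard facts \cite{Si}. Let $0\le V\in L^\infty_{\mathrm{loc}}(\R^d)$. Then $H=-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\R^d)$, and the kernel of $\e^{-H}$ lies between $0$ and that of $\e^\Delta$. Moreover, for spectrally almost every $E$ there is a \emph{generalized eigenfunction}, that is, a distributional solution $\psi\ne0$ of $H\psi=E\psi$ on $\R^d$ with $T^{-1}\psi\in L^2$ \cite[Section~C.5]{Si}. Taking real and imaginary parts, we need only consider real $\psi$. In this section constants may also depend on $\nu$.

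We first check that damping survives a small change of energy.

\begin{lemma}\label{lemstable}
Let $k\ge1$, $\ell=L_k$, and $E,E'\in[0,E_0]$ with $\abs{E-E'}\le\e^{-\ell^4}$. If $y$ is $k$-good at energy $E'$, then every solution $\psi$ at energy $E$ on $Q_\ell(y)$ satisfies $\norm\psi_y\le\e^{-4m\ell}\norm\psi_{y,\ell}$.
\end{lemma}

\begin{proof}
By (G1) and Lemma~\ref{lemtreves}(ii) there is $v$ with $(H-E')v=(E-E')\psi$ on $Q_\ell(y)$ and $\norm v\le\e^{-\ell}\norm\psi_{y,\ell}$. Applying (G2) to $\psi-v$ gives $\norm\psi_y\le(\e^{-\ell}+2\e^{-m_k\ell})\norm\psi_{y,\ell}$. Now use $m_k\ge8m$.
\end{proof}

\begin{lemma}\label{lemalt}
Let $R_k=L_k^{11}$. Almost surely there is $k_0$ with the following property. Let $k\ge k_0$ and $\abs x\le L_k$. Let $\psi,\phi$ be generalized eigenfunctions for the same $E\in[0,E_0]$, with $\norm{T^{-1}\psi}=\norm{T^{-1}\phi}=1$. Then either $\norm\psi_x\le\e^{-L_k^4}$, or
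\begin{equation}\label{alt}
\norm\phi_y\le\e^{-m\abs{y-x}}\qquad\text{whenever }4R_k\le\abs{y-x}\le4R_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=L_k$ and $R=R_k$. Let $\Sigma$ be the set of eigenvalues in $[0,E_0+1]$ of $H$ on $Q_R(x)$ with Dirichlet boundary condition. Since $V\ge0$, we have $\#\Sigma\le CR^d$. Consider two events:
\begin{enumerate}
\item[(a)] for each $E'\in\e^{-\ell^4}\Z\cap[0,E_0]$, the sites of $Q_R(x)$ that are $k$-bad at $E'$ lie within distance $4\ell^2$ of a set of at most $\ell^5$ sites;
\item[(b)] for each $\lambda\in\Sigma$, all sites $y$ with $2R\le\abs{y-x}\le8R_{k+1}$ are $k$-good at the energy $\min\{\lambda,E_0\}$.
\end{enumerate}
The set $\Sigma$ is independent of the variables that decide the goodness of the sites in (b). Let $\bar p=\e^{-\ell^{1/\alpha}}$, the bound on $p_k$ from Proposition~\ref{propmsa}. Then (a) or (b) fails with probability at most
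\[
(1+E_0\e^{\ell^4})\bigl((3R)^d\bar p\bigr)^{\ell^5}+CR^dR_{k+1}^d\,\bar p .
\]
This decays faster than any power of $\ell$. By the Borel--Cantelli lemma, almost surely (a) and (b) hold for all large $k$ and all $\abs x\le L_k$. Below, $k$ is large, and we use $\norm\psi_y,\norm\phi_y\le C\scal y^\nu$.

Choose $E'$ as in (a) with $\abs{E-E'}\le\e^{-\ell^4}$. By the pigeonhole principle there is an integer $R'\in[R/4,R/2]$ such that all sites $y$ with $\bigl\lvert\abs{y-x}-R'\bigr\rvert\le\ell^6/20$ are $k$-good at $E'$. Applying Lemma~\ref{lemstable} $\lfloor\ell^5/30\rfloor$ times, we get $\norm\psi_y\le\e^{-3\ell^4}$ whenever $\bigl\lvert\abs{y-x}-R'\bigr\rvert\le1$. Let $\theta$ be the cutoff function in \eqref{cut} for the cube $Q_{R'}(x)$. Then $\theta\psi$ is in the domain of the Dirichlet operator on $Q_R(x)$, and
\[
\norm{(H-E)\theta\psi}\le\e^{-2\ell^4},\qquad\norm{\theta\psi}\ge\norm\psi_x .
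\]

Suppose $\norm\psi_x>\e^{-\ell^4}$. Then some $\lambda\in\Sigma$ satisfies $\abs{\lambda-E}\le\e^{-\ell^4}$, so Lemma~\ref{lemstable} applies at all the sites in (b). Starting from a site $y$ as in \eqref{alt}, we may apply it $\lfloor\abs{y-x}/(2\ell)\rfloor$ times. This gives
\[
\norm\phi_y\le C\abs{y-x}^\nu\e^{-2m\abs{y-x}+4m\ell}\le\e^{-m\abs{y-x}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proploc}]
Fix a configuration for which Lemma~\ref{lemalt} holds.

(i) Let $\psi$ be a generalized eigenfunction with $E\in[0,E_0]$, normalized as in the lemma. Pick $x$ with $\norm\psi_x>0$. For all large $k$ the first alternative fails, so \eqref{alt} holds with $\phi=\psi$. This proves \eqref{exp}, and in particular $\psi$ is a true eigenfunction. The spectral measure on $[0,E_0]$ is thus carried by the countable set of eigenvalues.

(ii) Let $\psi,\phi$ be normalized as in the lemma. By symmetry it is enough to show
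\begin{equation}\label{sudec2}
\norm\psi_x\norm\phi_y\le C_\X\,\e^{\scal x}\e^{-\abs{x-y}^s}.
\end{equation}
Suppose first that $4R_k\le\abs{x-y}\le4R_{k+1}$ and $\abs x\le L_k$ for some $k\ge k_0$. Then $\abs{x-y}^s\le L_k$. Either alternative of Lemma~\ref{lemalt} gives \eqref{sudec2}, when combined with the polynomial bound on the other factor. If there is no such $k$, then $\abs{x-y}\le4R_{k_0}+4\abs x^{11\alpha}$. In that case $\abs{x-y}^s\le C_\X+C\abs x^{11/12}$, and \eqref{sudec2} follows from the polynomial bounds alone.

(iii) For an eigenvalue $E\in[0,E_0]$ let $P_E$ be the eigenprojection, and put $\kappa_E=\norm{T^{-1}P_E}_2^2$. Since $\nu>d/2$,
\[
\sum_E\kappa_E\le\e^{2E_0}\norm{T^{-1}\e^{-H}}_2^2\le\e^{2E_0}\norm{T^{-1}\e^{\Delta}}_2^2<\infty .
\]
Square \eqref{sudec}, and sum over $\psi$ and $\phi$ in an orthonormal basis of the range of $P_E$. The result is
\[
\norm{\chi_xP_E}_2\norm{\chi_yP_E}_2\le C_\X\,\kappa_E\,\e^{\scal y}\e^{-\abs{x-y}^s}.
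\]
Choosing $y$ with $\chi_yP_E\ne0$ and summing the squares over $x$, we see that $P_E$ has finite trace. Taking $y=0$ instead, we get for all times $t$
\[
\norm{\chi_x\e^{-itH}\chi_{[0,E_0]}(H)\chi_0}_2\le\sum_E\norm{\chi_xP_E}_2\norm{\chi_0P_E}_2\le C_\X\,\e^{-\abs x^s},
\]
which implies \eqref{dyn}.
\end{proof}

\end{document}
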